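\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bF}{\boldsymbol{F}}
\newcommand{\bB}{\boldsymbol{\mathcal B}}
\newcommand{\bD}{\boldsymbol{\mathcal D}}
\newcommand{\bR}{\boldsymbol{\mathcal R}}
\newcommand{\bU}{\boldsymbol{\mathcal U}}
\newcommand{\bV}{\boldsymbol{V}}
\newcommand{\bom}{\boldsymbol{\omega}}
\newcommand{\bOm}{\boldsymbol{\Omega}}
\newcommand{\bz}{\boldsymbol{\zeta}}
\newcommand{\bk}{\boldsymbol{\hat k}}
\newcommand{\TT}{\mathbb{T}^3}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}
\begin{center}
\textbf{\Large Transport of the potential vorticity gradient in weak solutions\\[1mm] of the stratified Navier-Stokes equations}
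\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Gibbon and Holm found that the vector $\bB=\nabla Q(q)\times\nabla\theta$, formed from the potential vorticity $q$ and the potential temperature $\theta$, obeys an induction equation in stratified Navier-Stokes flow. Their derivation is formal and requires $q\neq0$. Here the equation is proved for every suitable weak solution in a periodic box, with or without rotation and for data of any size, whenever $|Q'(q)|\le(1+|q|)^{-4/5}$. It holds across the zeros of $q$ and across any singularities of the flow. Both $\bB$ and the field that drives it are integrable, with bounds that depend on the solution only through its energy and the size of $\theta$. The proof counts how often a fluid particle can cross a level of $q$.
\end{abstract}

\section{Introduction}

Potential vorticity (PV), $q=\bom\cdot\nabla\theta$, is carried unchanged by the particles of an ideal stratified fluid \cite{Ertel}, and much of the dynamics of the atmosphere and oceans is described through it \cite{HMR}. The curves on which $q$ and $\theta$ are both constant are the field lines of $\bB=\nabla Q(q)\times\nabla\theta$. In ideal flow this vector is frozen into the fluid \cite{KT,KP}. For viscous, diffusive flow Gibbon and Holm \cite{GH1} obtained
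\begin{equation}\label{GH}
\partial_t\bB-\curl(\bU\times\bB)=\bD\,,\qquad \bD=-\nabla\big[qQ'(q)\dv\bU\big]\times\nabla\theta\,,
\end{equation}
where $q\,\bU$ is the PV flux of Haynes and McIntyre \cite{HM}.

Two restrictions accompany (\ref{GH}). First, $\bU$ is defined only where $q\ne0$. In a periodic box this never holds everywhere, because $q=\dv(\theta\bom)$ has zero mean. Secondly, the only solutions known to exist globally for large data are weak solutions, and for these the calculation is formal, as \cite{GH1} points out. The later accounts \cite{GH2,GH3} also present it as formal.

The known a priori estimates do not close this gap. From the work of Constantin \cite{Con} to that of Vasseur, Choi and Yang \cite{Vas,CV,VY}, they place $\nabla^n\bu$ in spaces near $L^{4/(n+1)}$ in space-time. The rate of change $Dq/Dt$ scales like $\nabla^4\bu$, and the field whose curl drives (\ref{GH}) scales like $\nabla^5\bu$. The corresponding exponents, $4/5$ and $2/3$, are too small to define distributions.

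This paper removes both restrictions by using the freedom in $Q$. If $Q'$ decays, the change in $Q(q)$ along a path depends mainly on how often $q$ oscillates, and only weakly on how large it becomes. The result is stated in \S2 and the estimates behind it are proved in \S3. To our knowledge neither these estimates nor a version of (\ref{GH}) for weak solutions has appeared before.

Several ingredients are borrowed. Local regularity rests on Caffarelli, Kohn and Nirenberg \cite{CKN}, and rescaling in a frame that follows the flow is due to Vasseur \cite{Vas}. Robinson and Sadowski \cite{RS} showed that almost every particle avoids the singular set. Counting level crossings by polynomial approximation is Yomdin's method \cite{YC}, and Lemma \ref{cross} is close to the theorem of Ghisi and Gobbino on roots of smooth functions \cite{GG}. The new step concerns time. The nonlocal pressure leaves only three time derivatives of $q$ under local control, which is too few for the count. We show that along particle paths there are $3+\frac79$, and that this is enough.

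\section{Summary of main results for weak solutions}

On the periodic box $\TT$, for $0<t<T$, consider
\begin{equation}\label{NS}
\frac{D\bu}{Dt}+2\bOm\times\bu+\theta\bk=\nu\Delta\bu-\nabla p\,,\qquad \dv\bu=0\,,\qquad \frac{D\theta}{Dt}=\kappa\Delta\theta\,.
\end{equation}
Here $D/Dt=\partial_t+\bu\cdot\nabla$, $\nu=Re^{-1}$, $\kappa=(\sigma Re)^{-1}$, and $\bOm$ is a constant vector. The system in \cite{GH1} has $\bOm=0$. A \emph{suitable weak solution} is a distributional solution with $p\in L^{5/3}$ and
\[
K:=\|\bu\|_{L^\infty_tL^2_x}+\|\nabla\bu\|_{L^2_{t,x}}+\|\theta\|_{L^\infty_{t,x}}+\|\nabla\theta\|_{L^2_{t,x}}<\infty\,,
\]
which satisfies the local energy inequality
\begin{equation}\label{LEI}
\partial_t\tfrac12|\bu|^2+\dv\big[\bu(\tfrac12|\bu|^2+p)\big]+\nu|\nabla\bu|^2+\theta\,\bu\cdot\bk\le\nu\Delta\tfrac12|\bu|^2 .
\end{equation}
Leray's construction gives such a solution for every $T$, every solenoidal $\bu_0\in L^2$ and every $\theta_0\in L^\infty$. The energy inequality and the maximum principle then bound $K$ by the data. For suitable solutions and their partial regularity see \cite{CKN} and, in the stratified case, \cite{FLQ}.

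Let $S$ be the closed set of space-time points near which $\bu$ is unbounded. It has one-dimensional Hausdorff measure zero. Off $S$, the fields $\bu$ and $\theta$ are smooth in $x$, and $q$ and $\theta$ are locally Lipschitz in $(x,t)$; see \S A.2. Unless stated otherwise, the expressions below are evaluated pointwise off $S$. With $\bom=\curl\bu+2\bOm$ and $q=\bom\cdot\nabla\theta$, Ertel's calculation gives there
\begin{equation}\label{Ertel}
\frac{Dq}{Dt}=\dv\bF\,,\qquad \bF=\nu\,\Delta\bu\times\nabla\theta+\kappa\,\bom\,\Delta\theta\,.
\end{equation}
The velocity in (\ref{GH}) is $\bU=\bu-\bF/q$. Write
\[
W(q)=(1+|q|)^{-4/5},\qquad \bR=Q'(q)(\dv\bF)\nabla\theta-\kappa\,\Delta\theta\,\nabla Q(q)\,.
\]

\begin{theorem}\label{main}
Let $0<\tau<T$ and $G=\TT\times(\tau,T)$. Every suitable weak solution of (\ref{NS}) satisfies
\begin{align}
\iint_G W(q)\,(1+|\nabla\theta|)\,\Big|\frac{Dq}{Dt}\Big|\,dx\,dt&\le C\,,\label{estT}\\
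\iint_G W(q)\,\big[(1+|\bu|)(1+|\nabla\theta|)+|\Delta\theta|\big]\,|\nabla q|\,dx\,dt&\le C\,,\label{estX}
\end{align}
where $C$ depends only on $K,\tau,T,\nu,\kappa$ and $\bOm$. If $Q\in C^1(\mathbb R)$ and $|Q'|\le W$, the following hold, with the differential equations understood in distributions on all of $G$.
\begin{enumerate}
\item $Q(q)\in W^{1,1}(G)$, and $\partial_tQ(q)+\dv\big(\bu\,Q(q)\big)=Q'(q)\dv\bF$.
\item The fields $\bB$, $\bu\times\bB$ and $\bR$ have $L^1(G)$ norms at most $C$, and
\begin{equation}\label{law}
\dv\bB=0\,,\qquad\partial_t\bB-\curl(\bu\times\bB)=\curl\bR\,.
\end{equation}
\item Let $\Sigma_t$, $\tau\le t\le T$, be a compact oriented surface moving smoothly with velocity $\bV$. For almost every translation $y\in\TT$, the flux through $\Sigma_t+y$ agrees a.e.\ with an absolutely continuous function of $t$, and
\begin{equation}\label{flux}
\frac{d}{dt}\int_{\Sigma_t+y}\bB\cdot d\boldsymbol S=\oint_{\partial\Sigma_t+y}\big[(\bu-\bV)\times\bB+\bR\big]\cdot d\boldsymbol l\,.
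\end{equation}
The total variation in time of this flux, averaged over $y$, is at most $C(1+\sup|\bV|)\sup_t|\partial\Sigma_t|$.
\item The PV itself obeys $\partial_tq+\dv(q\bu-\bF)=0$, where the two products not known to be integrable are read as the distributions
\begin{equation}\label{prod}
q\bu=\partial_j(\theta\omega_j\bu)-\theta\,\bom\cdot\nabla\bu\,,\qquad
\Delta\bu\times\nabla\theta=\partial_j(\partial_j\bu\times\nabla\theta)-\partial_j\bu\times\nabla\partial_j\theta\,.
\end{equation}
\end{enumerate}
\end{theorem}

\noindent\textbf{Remark 1:} Equation (\ref{law}) is the extension of (\ref{GH}). At regular points with $q\neq0$ one has $\partial_tq+\dv(q\,\bU)=0$ and $\partial_t\theta+\bU\cdot\nabla\theta=0$. Hence, writing $Q$ for $Q(q)$,
\begin{equation}\label{E}
\bU\times\bB-qQ'(\dv\bU)\nabla\theta=\partial_tQ\,\nabla\theta-\partial_t\theta\,\nabla Q=\bu\times\bB+\bR\,.
\end{equation}
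The curl of the left side is $\curl(\bU\times\bB)+\bD$. The second equality holds at every regular point. Thus the poles at $q=0$ cancel, what remains is integrable, and $S$ contributes no extra source.

\smallskip\noindent\textbf{Remark 2:} Constant multiples of $\arctan q$, $\sinh^{-1}q$ and $(1+q^2)^{1/10}$ are admissible, as is a constant multiple of any $C^1$ function whose derivative has compact support. Any other smooth $Q$ gives a pointwise multiple of the field $\bB$ for $\sinh^{-1}q$, so it produces no new field lines.

\medskip\noindent\textbf{Proof of parts 1--4:} We use (\ref{estT}), (\ref{estX}) and Lemma \ref{glob}, all of which are proved independently below. The projections of $S$ onto the two- and three-dimensional coordinate planes of space-time have measure zero. Therefore almost every line parallel to a coordinate axis misses $S$, and so does almost every 2-plane parallel to two axes. An identity involving derivatives in at most two coordinates may then be checked on these slices and integrated by Fubini's theorem, provided its terms are integrable on $G$.

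Since $q\in L^{4/3}$, we have $Q\in L^{20/3}$. The estimates show that $\nabla Q$, $\bu\cdot\nabla Q$ and $\partial_tQ=Q'\dv\bF-\bu\cdot\nabla Q$ are integrable. Slicing $Q$ and $u_jQ$ along lines proves part 1.

The $L^1$ bounds in part 2 are immediate. For two space-time coordinates $i,j$, locally Lipschitz functions on a plane satisfy
\begin{equation}\label{wedge}
\partial_i(\theta\,\partial_jQ)-\partial_j(\theta\,\partial_iQ)=\partial_i\theta\,\partial_jQ-\partial_j\theta\,\partial_iQ
\end{equation}
in distributions. Each product here is integrable on $G$, because $\theta$ is bounded and $|\partial_t\theta|\le|\bu||\nabla\theta|+\kappa|\Delta\theta|$. So (\ref{wedge}) holds on $G$. Its spatial components give $\bB=-\curl(\theta\nabla Q)$. By (\ref{E}), the others give
\[
\partial_t(\theta\nabla Q)-\nabla(\theta\,\partial_tQ)=-(\bu\times\bB+\bR)\,.
\]
The curl of this equation is (\ref{law}).

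For part 3, mollify (\ref{law}) in space and time and apply the classical transport formula for a flux. By Fubini's theorem, the flux and the line integral in (\ref{flux}) converge in $L^1(dy\,dt)$, locally in time. The same theorem bounds the $L^1(dy\,dt)$ norm of the line integral as stated.

For part 4, let a superscript $\delta$ denote spatial mollification. Since $\nabla\bu$ and $\bom$ lie in $L^2$, the commutator lemma \cite[Lemma II.1]{DL} gives
\[
\partial_t\bom^\delta+\bu\cdot\nabla\bom^\delta=(\bom\cdot\nabla\bu)^\delta+\nu\Delta\bom^\delta-\nabla\theta^\delta\times\bk+\boldsymbol e_\delta\,,\qquad \boldsymbol e_\delta\to0\ \text{ in }L^1 .
\]
Multiplication by the bounded function $\theta$ yields
\[
\partial_t(\theta\bom^\delta)+\partial_j(u_j\theta\bom^\delta)=\theta\big[(\bom\cdot\nabla\bu)^\delta+\nu\Delta\bom^\delta-\nabla\theta^\delta\times\bk+\boldsymbol e_\delta\big]+\kappa\,\bom^\delta\Delta\theta\,.
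\]
Take the divergence, use $\dv(\theta\Delta\bom^\delta)=\dv(\Delta\bu^\delta\times\nabla\theta)$, and let $\delta\to0$. The products in (\ref{prod}) converge in $L^1$, and $\dv(\theta\nabla\theta\times\bk)=0$. This proves part 4. \hfill$\blacksquare$

\section{The estimates along particle paths}

Rescaling $t$, $\bu$, $p$, $\theta$ and $\bOm$ reduces the problem to $\nu=1$ and changes (\ref{estT})--(\ref{estX}) only by constant factors. The constants $C$ depend only on the quantities listed in Theorem \ref{main}. Lemmas \ref{glob}--\ref{loc} are proved in the Appendix.

\begin{lemma}\label{glob}
On $\TT\times(\tau/2,T)$ the following hold, with norms at most $C$:
\[
\bu\in L^{10/3},\qquad \partial_t\bu,\ \nabla^2\bu,\ \nabla p,\ \partial_t\theta\in L^{5/4},\qquad\nabla\theta\in L^4,\qquad\Delta\theta\in L^2 .
\]
\end{lemma}

\begin{lemma}\label{cross}
Let $f$ be absolutely continuous on an interval, with $|f|\le L$ and $L\ge1$. Let $\beta>1$, $\beta\ne5$. Suppose that for each integer $n\geq1$ the interval can be cut into at most $2n$ intervals $J$, carrying polynomials $T_J$ of degree at most $5$, such that
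\begin{equation}\label{approx}
\sum_J\Big(\sup_J|f-T_J|+\int_J|f'-T_J'|\Big)\le L\,n^{1-\beta}.
\end{equation}
Then $\int W(f)\,|f'|\le C_\beta\,L^{\max(1/5,\,1/\beta)}$.
\end{lemma}

\subsection{A local scale for each particle}

Since $\bu\in L^2_tH^1_x$ is solenoidal, it has a volume-preserving flow $X(\xi,t)$ with $X(\xi,\tau/2)=\xi$ \cite{DL}. For fixed $y$ and $\phi=\bu$ or $\theta$, put $\phi^y(\xi,t)=\phi(X(\xi,t)+y,t)$. Smooth approximation of $\phi$ gives
\begin{equation}\label{chain}
\partial_t\phi^y=(\partial_t\phi)(X+y,t)+\bu(X,t)\cdot(\nabla\phi)(X+y,t)\,,\qquad\|\partial_t\phi^y\|_{L^{5/4}(d\xi\,dt)}\le C\,,
\end{equation}
uniformly in $y$. In particular $\ddot X=(D\bu/Dt)(X,t)$ for almost every $\xi$.

Let $M$ be the spatial maximal operator over balls of radius at most $1$, and define
\[
H=\big(M|\nabla\bu|^{12/7}\big)^{7/6}+\big(M|\nabla p|^{6/5}\big)^{25/24}+\Big|\frac{D\bu}{Dt}+2\bOm\times\bu\Big|^{5/4}.
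\]
The maximal theorem and Lemma \ref{glob} give $\int_{\tau/2}^T\int H\,dx\,dt\le C$.

Take $\varepsilon>0$ and $r_0\le1/8$ small, with $64r_0^2\le\tau/2$ and $(T-\tau)/r_0^2$ an integer. For each $r\in\{r_0,r_0/2,r_0/4,\dots\}$, cut $(\tau,T]$ into intervals $I=(t_I-r^2,t_I]$. Call $I$ \emph{good} for the particle $\xi$ if
\begin{equation}\label{good}
r^{7/4}\int_{t_I-64r^2}^{t_I}H(X(\xi,t),t)\,dt\le\varepsilon\,.
\end{equation}
For almost every $\xi$, $H$ is integrable along the path, so all sufficiently short intervals are good. The maximal good intervals therefore form a finite partition of $(\tau,T]$.

Let $E_r$ be the set of $(\xi,t)$ for which $t$ lies in a maximal good interval of length $r^2$. If $r<r_0$, the parent of that interval has length $4r^2$ and violates (\ref{good}). Apply Chebyshev's inequality in $\xi$ and sum over parents, whose ranges of integration have bounded overlap. This gives
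\begin{equation}\label{Er}
|E_r|\le Cr^{15/4}.
\end{equation}
For $r=r_0$ the bound is trivial.

Given a good interval, set $t=t_I+r^2s$ and $x=X(\xi,t)+ry$, and define
\[
\bv=r(\bu-\dot X)\,,\qquad\vartheta=\theta\,,\qquad\bz=r^2\bom\,,\qquad\pi=r^2\big[p+ry\cdot(\ddot X+2\bOm\times\dot X)\big].
\]
Subtract from $\pi$ its mean over the ball $B_8$. In these variables, with $D_s=\partial_s+\bv\cdot\nabla$,
\begin{equation}\label{resc}
\begin{aligned}
&D_s\bv=\Delta\bv-\nabla\pi+\bg\,,&&\bg=-r^3\vartheta\bk-2r^2\bOm\times\bv\,,\\
&D_s\vartheta=\kappa\Delta\vartheta\,,&&D_s\bz=\Delta\bz+\bz\cdot\nabla\bv-r^3\nabla\vartheta\times\bk\,.
\end{aligned}
\end{equation}
Write $P_R=B_R\times(-R^2,0)$ and
\[
a=r^2+\|\bz\|_{L^2(P_2)}\,,\qquad b=r+\|\nabla\vartheta\|_{L^4(P_2)}\,.
\]

\begin{lemma}\label{loc}
If $\varepsilon$ and $r_0$ are small enough, then for almost every $\xi$, every good interval and every $m\ge0$,
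\[
|\nabla^m\bv|+|\nabla^m\vartheta|\le C_m\,,\qquad|\nabla^m\bz|\le C_ma\,,\qquad|\nabla^{m+1}\vartheta|\le C_mb\qquad\text{on }P_1\,,
\]
and $\int_{-1}^0\sup_{B_1}|\nabla^m\pi|\,ds\le C_m$.
\end{lemma}

Fix such $\varepsilon$ and $r_0$. Regard $a$ and $b$ as functions on $E_r$, constant on each maximal interval. For fixed $y$ and $t$, the map $\xi\mapsto X(\xi,t)+ry$ preserves volume. Since $\bom\in L^2$ and $\nabla\theta\in L^4$, Fubini's theorem gives
\begin{equation}\label{ab}
\iint_{E_r}a^2\,d\xi\,dt\le Cr^4,\qquad\iint_{E_r}b^4\,d\xi\,dt\le Cr^4 .
\end{equation}

\subsection{Time regularity of the pressure seen by a particle}

Fix a smooth radial function $\eta\ge0$ of unit mass, supported in $B_1$, and let $\eta_r=r^{-3}\eta(\cdot/r)$. For a multi-index $\alpha$ with $|\alpha|\ge2$ put
\[
\psi_{\alpha,r}(\xi,t)=r^{|\alpha|}(\partial^\alpha\eta_r*p)(X(\xi,t),t)\,.
\]
We measure time regularity by
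\[
[\psi]_I=\int_I\int_I\frac{|\psi(t)-\psi(t')|}{|t-t'|^{1+\mu}}\,dt\,dt'\,,\qquad\mu=\frac79\,.
\]

\begin{lemma}\label{press}
$\int_{\TT}[\psi_{\alpha,r}(\xi,\cdot)]_{(\tau,T)}\,d\xi\le C_\alpha$, uniformly in $r\le r_0$.
\end{lemma}

\noindent\textbf{Proof:} The pressure satisfies $-\Delta p=\partial_i\partial_j(u_iu_j)+\dv(\theta\bk+2\bOm\times\bu)$. Let $\Gamma$ be the fundamental solution of $-\Delta$ in $\mathbb R^3$. The function $\Gamma*\eta$ is smooth and equals $\Gamma$ outside $B_1$, so its derivatives of order three and higher are integrable. By scaling,
\[
\psi_{\alpha,r}=\int_{\mathbb R^3}K_r(y):(\bu^y\otimes\bu^y)\,dy+\int_{\mathbb R^3}K_r'(y)\cdot(\theta^y\bk+2\bOm\times\bu^y)\,dy\,,
\]
where the kernels $K_r$ and $K_r'$ have $L^1$ norms at most $C_\alpha$.

Let $\delta_h$ denote a difference in time with step $h$, and take norms in $(\xi,t)$. By (\ref{chain}), $\|\delta_h\bu^y\|_{5/4}+\|\delta_h\theta^y\|_{5/4}\le Ch$. Also $\|\bu^y\|_{10/3}\le C$. Interpolation gives $\|\delta_h\bu^y\|_{10/7}\le Ch^{4/5}$, and hence $\|\delta_h(\bu^y\otimes\bu^y)\|_1\le Ch^{4/5}$, uniformly in $y$. Thus $\|\delta_h\psi_{\alpha,r}\|_1\le C_\alpha h^{4/5}$. This is integrable against $h^{-1-\mu}\,dh$ on $(0,T)$ because $\mu<4/5$. \hfill$\blacksquare$

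\subsection{Proof of (\ref{estT})}

On a maximal good interval let
\[
f(s)=q(X(\xi,t),t)=r^{-3}(\bz\cdot\nabla\vartheta)(0,s)\,,\qquad -1<s<0\,.
\]
Since $\bv(0,s)=0$, the derivative $d/ds$ agrees with $D_s$ at $y=0$.

\smallskip\noindent\emph{The third derivative of $f$.} Let $\mathcal A$ be the set of polynomials in the spatial derivatives of $\bv$ and $\vartheta$ of order at least one, with coefficients that are polynomials in $r$. Let $\mathcal C$ consist of the finite sums of products $Z\,\Theta\,A$, where
\begin{itemize}\itemsep0mm
\item $Z$ is either the constant $r^3$ or a component of $\nabla^m\bz$ for some $m\ge0$;
\item $\Theta$ is a component of $\nabla^m\vartheta$ for some $m\ge1$;
\item $A\in\mathcal A$.
\end{itemize}
By Lemma \ref{loc}, each fixed element of $\mathcal C$ is bounded on $P_1$ by $Cab$.

Differentiate (\ref{resc}) in space. It shows that $D_sZ$ is a sum of terms of the form $ZA$, and that $D_s\Theta$ is a sum of terms of the form $\Theta A$. It also shows that $D_sA$ is an element of $\mathcal A$ plus a sum of terms $A'\partial^\alpha\pi$, with $A'\in\mathcal A$ and $|\alpha|\ge2$. Now
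\[
D_s(\bz\cdot\nabla\vartheta)=\Delta\bz\cdot\nabla\vartheta+\kappa\,\bz\cdot\nabla\Delta\vartheta
\]
contains only factors of the types $Z$ and $\Theta$, so $D_s^2(\bz\cdot\nabla\vartheta)\in\mathcal C$. The pressure first enters at the third derivative, and it enters linearly. Thus $f\in W^{3,1}$ and
\begin{equation}\label{f3}
r^3f'''=h_0(s)+\sum_{|\alpha|\ge2}h_\alpha(s)\,\partial^\alpha\pi(0,s)\,.
\end{equation}
The sum is finite, and each coefficient is an element of $\mathcal C$ evaluated at $y=0$. One more differentiation shows that every coefficient $h$ satisfies
\begin{equation}\label{h}
|h|\le Cab\,,\qquad|h'|\le Cab\,N(s)\,,\qquad N(s):=1+\sum_{m\le m_0}\sup_{B_1}|\nabla^m\pi(\cdot,s)|\,.
\end{equation}
Here $m_0$ is a fixed integer, taken large enough for all the finitely many expressions that occur. By Lemma \ref{loc}, $\int_{-1}^0N\,ds\le C$.

The function $\Gamma*\eta-\Gamma$ is integrable and supported in $B_1$, and its Laplacian is the Dirac mass minus $\eta$. Hence
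\[
\partial^\alpha\pi(0,s)=\Psi_\alpha(s)+\int(\Gamma*\eta-\Gamma)\,\partial^\alpha\Delta\pi\,dy\,,\qquad
\Psi_\alpha(s):=\int\eta\,\partial^\alpha\pi\,dy=r^2\psi_{\alpha,r}(\xi,t)\,.
\]
The affine part of $\pi$ has dropped out because $|\alpha|\ge2$. Since $\Delta\pi=-\partial_iv_j\,\partial_jv_i+\dv\bg$ belongs to $\mathcal A$, the integral containing $\Delta\pi$ is bounded by $C$, and its $s$-derivative is bounded by $CN$. Its product with $h_\alpha$ may therefore be absorbed into $h_0$ without affecting (\ref{h}). We arrive at
\[
r^3f'''=h_0+\sum_\alpha h_\alpha\Psi_\alpha\,,\qquad|\Psi_\alpha|\le N\,.
\]
Put
\[
c=\sum_\alpha[\Psi_\alpha]_{(-1,0)}=r^{2\mu}\sum_\alpha[\psi_{\alpha,r}(\xi,\cdot)]_I\,.
\]
The intervals $I$ are disjoint and have length $r^2$. Lemma \ref{press} and (\ref{Er}) therefore give
\begin{equation}\label{c}
\iint_{E_r}(1+c)\,d\xi\,dt\le Cr^{2+2\mu}=Cr^{32/9}.
\end{equation}

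\smallskip\noindent\emph{Approximation by cubics.} Given $n$, cut $(-1,0)$ into $n$ equal intervals $J_0$. Cut it again at the $n-1$ points that divide $\int N\,ds$ into equal parts. This produces at most $2n$ intervals $J$, each with $|J|\le1/n$ and $\int_JN\le C/n$.

For $J\subset J_0$, let $s_J$ be the left endpoint of $J$ and let $\overline\Psi_\alpha$ be the mean of $\Psi_\alpha$ over $J_0$. Set
\[
d_J=h_0(s_J)+\sum_\alpha h_\alpha(s_J)\overline\Psi_\alpha\,.
\]
By (\ref{h}), each coefficient $h$ varies by at most $Cab/n$ on $J$. Moreover $\sum_{J_0}\int_{J_0}|\Psi_\alpha-\overline\Psi_\alpha|\le n^{-\mu}[\Psi_\alpha]_{(-1,0)}$. Therefore
\[
\sum_J\int_J|r^3f'''-d_J|\,ds\le\frac{Cab}{n}\int_{-1}^0N\,ds+Cab\,c\,n^{-\mu}\le Cab\,(1+c)\,n^{-\mu}.
\]
Let $T_J$ be the cubic with $T_J'''=r^{-3}d_J$ that matches $f$, $f'$ and $f''$ at $s_J$. The term for $J$ in (\ref{approx}) is at most $2|J|^2\int_J|f'''-T_J'''|$. So Lemma \ref{cross} applies with
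\[
\beta=3+\mu=\frac{34}{9}\,,\qquad L=Cr^{-3}ab\,(1+c)\,.
\]
Note that $L\geq1$, since $ab\ge r^3$. Also $1+|\nabla\theta|\le Cb/r$ on this part of the path. It follows that
\[
\int_IW(q)(1+|\nabla\theta|)\Big|\frac{Dq}{Dt}\Big|(X(\xi,t),t)\,dt\le C\,\frac br\,\big[r^{-3}ab\,(1+c)\big]^{9/34}.
\]

\smallskip\noindent\emph{Summation over scales.} The flow preserves volume and $|I|=r^2$. Hence the left side of (\ref{estT}) is at most
\[
C\sum_r r^{-129/34}\iint_{E_r}b^{43/34}\,a^{9/34}\,(1+c)^{9/34}\,d\xi\,dt\,.
\]
Apply H\"older's inequality to the four functions $b^4$, $a^2$, $1+c$ and $1$, with weights $\frac{43}{136}$, $\frac{18}{136}$, $\frac{36}{136}$ and $\frac{39}{136}$. By (\ref{ab}), (\ref{c}) and (\ref{Er}), the term of scale $r$ is at most $Cr^\gamma$, where
\[
\gamma=\frac1{136}\Big(4\cdot43+4\cdot18+\frac{32}{9}\cdot36+\frac{15}{4}\cdot39-516\Big)=\frac{9}{544}>0\,.
\]
The sum over dyadic $r$ converges, which proves (\ref{estT}). \hfill$\blacksquare$

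\subsection{Proof of (\ref{estX})}

Let $\rho(x,t)$ be the supremum of those $r\le r_0$ for which $B_r(x)\times\{t\}$ misses $S$ and
\[
r^{m+1}|\nabla^m\bu(\cdot,t)|+r^m|\nabla^m\theta(\cdot,t)|\le C_*\quad\text{on }B_r(x)\,,\qquad1\le m\le7\,.
\]
Set $\rho=0$ if there is no such $r$. Then $\rho$ is $1$-Lipschitz in $x$. With $C_*$ taken from Lemma \ref{loc}, we have $\rho(X(\xi,t),t)\ge r$ almost everywhere on $E_r$. By (\ref{Er}), $|\{\rho<r\}|\le Cr^{15/4}$, and so
\begin{equation}\label{rho}
\iint_G\rho^{-m}\,dx\,dt\le C_m\qquad\text{for }0\le m<15/4\,.
\end{equation}

Fix $(x,t)$ with $\rho=\rho(x,t)>0$. On the ball $B_{\rho/2}(x)$ we have $|\nabla^mq|\le C\rho^{-3-m}$ for $m\le6$. Cut any chord of this ball into $n$ equal parts and use Taylor polynomials of degree five. This verifies (\ref{approx}) with $\beta=6$ and $L=C\rho^{-3}$. Applying Lemma \ref{cross} to the chords parallel to each axis, we find that the mean of $W(q)|\nabla q|$ over the ball is at most $C\rho^{-8/5}$.

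On the same ball $|\bu|\le|\bu(x,t)|+C\rho^{-1}$, $|\nabla\theta|\le C\rho^{-1}$ and $|\Delta\theta|\le C\rho^{-2}$. The integrand $\Phi$ of (\ref{estX}) therefore obeys
\begin{equation}\label{mean}
\rho^{-3}\int_{B_{\rho/2}(x)}\Phi(x',t)\,dx'\le C\big(|\bu(x,t)|\,\rho^{-13/5}+\rho^{-18/5}\big).
\end{equation}
If $|x-x'|<\rho(x',t)/4$, the Lipschitz property shows that $\rho(x,t)$ is comparable to $\rho(x',t)$ and that $x'\in B_{\rho(x,t)/2}(x)$. Integrating (\ref{mean}) in $(x,t)$ and using Fubini's theorem then gives
\[
\iint_G\Phi\le C\|\bu\|_{L^{10/3}}\Big(\iint_G\rho^{-26/7}\Big)^{7/10}+C\iint_G\rho^{-18/5}.
\]
Both $26/7$ and $18/5$ are less than $15/4$, so (\ref{rho}) completes the proof. \hfill$\blacksquare$

\section{Conclusion}

The induction equation for $\bB$ holds globally in time for suitable weak solutions, whether or not they develop singularities. The estimates also have a geometric meaning. Within the regular set, let $\mathsf A(\lambda,t)$ be the area of the PV surface $q=\lambda$, and let $\mathsf L(\lambda,\lambda',t)$ be the length of the $\bB$-lines $\{q=\lambda,\ \theta=\lambda'\}$. Let $\mathsf N(\lambda,\xi)$ be the number of times in $(\tau,T)$ at which the particle $\xi$ has $q=\lambda$. The coarea formula turns (\ref{estT}) and (\ref{estX}) into
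\[
\int_{\mathbb R}\Big[\int_\tau^T\mathsf A\,dt+\int_\tau^T\!\!\int_{\mathbb R}\mathsf L\,d\lambda'\,dt+\int_{\TT}\mathsf N\,d\xi\Big]\frac{d\lambda}{(1+|\lambda|)^{4/5}}\le C\,.
\]
For almost every PV level, therefore, the mean area of the surface, the mean length of its isotherms and the mean number of crossings per particle are all finite.

Several questions remain open. The exponent $4/5$ is not claimed to be optimal, and (\ref{law}) is not proved for $Q(q)=q$. The flux law (\ref{flux}) concerns smoothly moving surfaces rather than surfaces carried by the singular velocity $\bU$. Finally, the proof uses the local energy inequality and its constants depend on $Re$, so it does not cover arbitrary Leray-Hopf solutions or weak solutions of the Euler equations.

\appendix
\section{Derivation of Lemmas \ref{glob}--\ref{loc}}

\subsection{Proof of Lemma \ref{glob}}

Interpolation gives $\bu\in L^{10/3}$, so $\bu\cdot\nabla\bu$ and $\bu\cdot\nabla\theta$ lie in $L^{5/4}$. Apply the Helmholtz decomposition to the momentum equation, and then maximal regularity for the heat equation after a cut-off in time. This gives the $L^{5/4}$ bounds.

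Choose $t_1<\tau/2$ with $\|\nabla\theta(t_1)\|_2\le C$. Starting from $t_1$, solve the temperature equation with $\bu$ replaced by smooth solenoidal approximations. The maximum principle and the inequality $\|\nabla\theta\|_4^2\le C\|\theta\|_\infty\|\Delta\theta\|_2$ give
\[
\frac12\frac d{dt}\|\nabla\theta\|_2^2+\kappa\|\Delta\theta\|_2^2\le\|\nabla\bu\|_2\|\nabla\theta\|_4^2\le\frac\kappa2\|\Delta\theta\|_2^2+CK^2\|\nabla\bu\|_2^2\,.
\]
This bounds $\Delta\theta$ in $L^2$ and $\nabla\theta$ in $L^4$, uniformly in the approximation. The limit is the given $\theta$, because bounded solutions in $L^2_tH^1_x$ are unique. Indeed, the difference $\phi$ of two of them has $\bu\phi\in L^2$ and can be used as a test function. \hfill$\blacksquare$

\subsection{Proof of Lemma \ref{loc}}

We use Proposition 1 and Theorem B of \cite{CKN} in the following form. Let $(\bv,\pi)$ be a solution in $P_1$ of the Navier-Stokes equations with unit viscosity and solenoidal force $\bff\in L^3$. Assume that $\bv\in L^\infty_tL^2_x\cap L^2_tH^1_x$, that $\pi\in L^{5/4}$, and that the local energy inequality holds. Then the singular set has one-dimensional parabolic Hausdorff measure zero. Moreover, there are absolute constants $\varepsilon_0$ and $C_0$ such that $|\bv|\le C_0$ on $P_{1/2}$ whenever
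\begin{equation}\label{ckn}
\iint_{P_1}\big(|\bv|^3+|\bv||\pi|+|\bff|^3\big)+\int_{-1}^0\Big(\int_{B_1}|\pi|\,dy\Big)^{5/4}ds\le\varepsilon_0\,.
\end{equation}
The first assertion applies to (\ref{NS}) once the gradient part of $\theta\bk+2\bOm\times\bu\in L^{10/3}$ is moved into the pressure. It gives the size of $S$ quoted in \S2.

\smallskip\noindent\emph{Smallness in the moving frame.} For almost every $(\xi,t)$, the point $X(\xi,t)$ is a Lebesgue point of $\bu(\cdot,t)$, with value $\dot X$. The mean of $\bu$ over $B_{8r}(X)$ then differs from $\dot X$ by at most $Cr\,(M|\nabla\bu|)(X,t)$. The Sobolev-Poincar\'e inequalities for $W^{1,12/7}\subset L^4$ and $W^{1,6/5}\subset L^2$ give
\[
\|\bv(s)\|_{L^4(B_8)}^2\le Cr^4H(X,t)\,,\qquad\|\pi(s)\|_{L^2(B_8)}^{5/4}\le Cr^{15/4}H(X,t)\,.
\]
By (\ref{good}),
\begin{equation}\label{small}
\int_{-64}^0\Big(\|\bv\|_{L^4(B_8)}^2+\|\pi\|_{L^2(B_8)}^{5/4}\Big)ds\le C\varepsilon\,.
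\end{equation}

\smallskip\noindent\emph{Boundedness.} The pair $(\bv,\pi)$ satisfies the local energy inequality with force $\bg$. To see this, subtract from (\ref{LEI}) the scalar product of $\dot X$ with the momentum equation, and then change variables. This is legitimate because $\dot X\in W^{1,5/4}$ and every term of that equation lies in $L^{5/4}$.

Take a cut-off $\varphi$ for $P_8$ that equals one on $P_6$. Test the inequality with $\varphi^2$, in the manner of \cite{Vas,GP}, and let $Y=\operatorname{ess\,sup}_s\|\varphi\bv\|_2$. With norms taken over $B_8$,
\[
Y^2+\iint\varphi^2|\nabla\bv|^2\le C\int\|\bv\|_2^2\,ds+CY\int\big(\|\bv\|_4^2+\|\pi\|_2+r^3\big)\,ds\,.
\]
By (\ref{small}), the left side is at most $C(\varepsilon+r^6)$. In particular $\iint_{P_6}|\bv|^3\le Y\int\|\bv\|_4^2\,ds$ is small.

Put $\chi=\Delta^{-1}\dv(1_{B_6}\bg)$ on $\mathbb R^3$. In $B_6$ the force $\bff=\bg-\nabla\chi$ is solenoidal, and the associated pressure is $\pi-\chi$. The Calder\'on-Zygmund and Sobolev inequalities give
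\[
\|\bff\|_{L^3(P_6)}+\|\chi\|_{L^\infty_sL^2_y(P_6)}\le Cr^2 .
\]
Also $\iint_{P_6}|\bv||\pi-\chi|\le Y\int\|\pi-\chi\|_{L^2(B_6)}\,ds$. So for small $\varepsilon$ and $r_0$, condition (\ref{ckn}) holds after $P_6$ is rescaled to $P_1$. Hence $|\bv|\le C$ on $P_3$.

\smallskip\noindent\emph{Higher derivatives.} The functions $\vartheta$ and $\bz$ solve heat equations with the sources
\[
-\dv(\bv\vartheta)\qquad\text{and}\qquad\partial_j(\zeta_j\bv-v_j\bz)-r^3\curl(\vartheta\bk)\,.
\]
Here $\bv$ and $\vartheta$ are bounded, and $\bz$ is bounded in $L^2$. Serrin's bootstrap \cite{Ser} alternates interior estimates for these equations with those for $\Delta\bv=-\curl\bz$. It bounds every spatial derivative of $\bv$ and $\vartheta$ on $P_2$, and it does not involve the pressure.

On $P_2$ the equation for $\bz$ in (\ref{resc}) is now a linear parabolic system whose coefficients have bounded spatial derivatives. Its source, together with all spatial derivatives, is $O(r^3)$. The gradient $\nabla\vartheta$ solves a homogeneous system of the same kind. Interior energy estimates give
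\[
\sup_{P_1}|\nabla^m\bz|\le C_m\big(\|\bz\|_{L^2(P_2)}+r^3\big)\le C_ma\,,\qquad
\sup_{P_1}|\nabla^{m+1}\vartheta|\le C_m\|\nabla\vartheta\|_{L^2(P_2)}\le C_mb\,.
\]
Finally, $\Delta\pi$ has bounded spatial derivatives on $P_2$, so $\sup_{B_1}|\nabla^m\pi|\le C_m(1+\|\pi\|_{L^2(B_8)})$. This is integrable in $s$ by (\ref{small}). The equations (\ref{resc}) then show that all spatial derivatives of $\bv$ and $\vartheta$ are absolutely continuous in $s$, which justifies the differentiations in \S3.3.

The same bootstrap applies, in a fixed frame, near any point outside $S$. The vorticity and temperature equations then bound $\partial_t\bom$, $\partial_t\theta$ and $\partial_t\nabla\theta$ locally. This gives the regularity off $S$ that was used in \S2. \hfill$\blacksquare$

\subsection{Proof of Lemma \ref{cross}}

Let $e_J$ be the term for $J$ in (\ref{approx}). A nonconstant $T_J$ takes each value at most five times. Hence, for $\lambda>0$,
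\[
\int_J1_{\{|f|\le\lambda\}}|f'|\le\int_J1_{\{|T_J|\le\lambda+e_J\}}|T_J'|+e_J\le10(\lambda+e_J)+e_J\,.
\]
Summing over $J$ gives $\int1_{\{|f|\le\lambda\}}|f'|\le20n\lambda+11Ln^{1-\beta}$. For $1\le\lambda\le2L$, the choice $n=\lceil(L/\lambda)^{1/\beta}\rceil$ makes this at most $C\lambda^{1-1/\beta}L^{1/\beta}$.

Now $W(f)\le C\sum_\lambda\lambda^{-4/5}1_{\{|f|\le\lambda\}}$, where $\lambda=1,2,4,\dots$ runs up to $2L$. Therefore
\[
\int W(f)|f'|\le CL^{1/\beta}\sum_\lambda\lambda^{1/5-1/\beta}\le C_\beta L^{\max(1/5,\,1/\beta)}.
\]
This proves the lemma. \hfill$\blacksquare$

\end{document}
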